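\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\br}{\mathbf r}
\newcommand{\oneD}{{\rm 1D}}

\begin{document}

\title{Mott lobes of bosonic hard spheres in quasi one-dimensional optical lattices at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigorously the Mott phase of three-dimensional hard-sphere bosons in a harmonic tube with an axial optical lattice. Let $a$ be the sphere diameter, $\sigma$ the tube width and $\lambda$ the laser wavelength. We prove that, as $\lambda/a\to\infty$ at fixed $\gamma=a\lambda/\sigma^2$, both edges of every integer Mott lobe of the infinite tube converge to those of the Lieb-Liniger gas in the same lattice. This holds for every $0<\gamma<\infty$ and every lattice depth. At each point inside a one-dimensional lobe, however close to its tip, the spheres have a charge gap that is uniform in the length of the tube, and their superfluid fraction vanishes, once $\lambda/a$ is large enough. Earlier reductions to one dimension control energy densities or a fixed number of particles, which does not decide whether a Mott gap survives.
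\end{abstract}

\maketitle

\section{INTRODUCTION}

Bosons in a narrow tube become a Mott insulator when a commensurate lattice along the tube is deep enough. For strong repulsion, even a very shallow lattice pins them \cite{buchler,haller}. Carbonell-Coronado, De Soto and Gordillo \cite{source} studied this transition by diffusion Monte Carlo for three-dimensional (3D) hard spheres, on rings of 40 to 80 wells. They estimated the critical depth for $\lambda/a=50$, $100$ and $200$, and concluded that it is nonzero whenever $\sigma>a$. Later simulations \cite{boeris,astra} mapped the phase diagram of the strictly one-dimensional (1D) Lieb-Liniger gas \cite{ll} in a lattice. That diagram is now the usual reference for experiments.

To our knowledge, it has not been shown that a tube of spheres has the Mott phase of the 1D model. The two-body coupling is known \cite{olshanii}. Lieb, Seiringer and Yngvason \cite{lsy} derived the 1D ground-state energy from three dimensions, and Seiringer and Yin \cite{sy} derived the spectrum at fixed particle number. A Mott gap, however, is a cusp of the energy density, and an arbitrarily small error in that density can round the cusp off. Existing proofs of a charge gap treat lattice models near a solvable limit \cite{alssy,ffu,grover,dfp}. Here we treat the continuous 3D Hamiltonian, with no such restriction on the coupling or the depth.

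We set $\hbar^2/2m=1$ and $\lambda/2=1$. On a ring of $M$ wells, after subtracting the transverse zero-point energy, the Hamiltonian of Ref.~\cite{source} is
\begin{equation}
H=\sum_{i=1}^N h_i,\qquad h=-\nabla^2+\frac{r_\perp^2}{\sigma^4}-\frac{2}{\sigma^2}+V(z)\ge0 .
\end{equation}
Its form domain consists of the symmetric finite-energy functions that vanish when two centers are closer than $a$. We allow any bounded $V\ge0$ of period one, in particular $V_0\sin^2\pi z$. The 1D model is
\begin{equation}
H^\oneD=\sum_i\left[-\partial_{z_i}^2+V(z_i)\right]+2\gamma\sum_{i<j}\delta(z_i-z_j),\qquad \gamma=\frac{2a}{\sigma^2}=\frac{a\lambda}{\sigma^2}.
\end{equation}
Let $E_M(N)$ be the ground-state energy, and define
\begin{equation}
G_M(\mu)=\min_N[E_M(N)-\mu N],\qquad p(\mu)=-\lim_{M\to\infty}G_M/M .
\end{equation}
The lobe of integer filling $\nu\ge1$ is the interval $[\mu_-,\mu_+]$ on which $\nu$ is a slope of the convex function $p$. Its width is the Mott gap, the jump of the chemical potential that serves as the diagnostic in Ref.~\cite{source}. If $E_M(N;\varphi)$ is the energy with boundary phase $\varphi$, the superfluid fraction is
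\begin{equation}
f_s=\limsup_{\varphi\to0}\frac{M^2}{N\varphi^2}\,[E_M(N;\varphi)-E_M(N)] .
\end{equation}

\begin{thm}
Fix $0<\gamma<\infty$, $V$ and $\nu$, and let $\sigma^2=2a/\gamma$.

(i) As $a\to0$, $\mu_-\to\mu_-^\oneD$ and $\mu_+\to\mu_+^\oneD$.

(ii) If $\mu_-^\oneD<\mu_1<\mu_2<\mu_+^\oneD$, there are $a_0>0$, $M_0$ and $C$ such that, for all $a<a_0$, $M\ge M_0$ and $N$,
\begin{equation}\label{main}
E_M(N)-E_M(\nu M)\ge\max_{k=1,2}\mu_k\,(N-\nu M).
\end{equation}
In particular, the charge gap at $N=\nu M$ is at least $\mu_2-\mu_1$. At that particle number, $f_s\le C/M$.
\end{thm}

The essential point is that $a_0$ does not depend on $M$. Section II develops the tools. In Sec.~III we show that every low-energy state of a long tube looks locally like the ground state of one fixed short ring. We then show that an extra particle or hole would produce a low-energy state that does not. Section IV gives our conclusions.

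\section{METHOD}

We use the following result of Seiringer and Yin \cite{sy}. \emph{For fixed $M$ and $N$, as $a\to0$ at fixed $\gamma$, each eigenvalue of $H$ converges to the corresponding one of $H^\oneD$. The ground state converges in norm to the 1D ground state times the transverse Gaussians.} These are their Corollaries 1 and 2, with the periodic boundary conditions discussed in their Sec.~2. A bounded $V$ can be added because the resolvents converge in norm.

\subsection{Localization}

Fix $\mu$ and put $K=H-\mu N$. We call $Q(\Phi)=\langle\Phi,(K-G_M)\Phi\rangle\ge0$ the \emph{excess} of $\Phi$. States have a definite $N$, and $\langle f\rangle_\Phi=\int f|\Phi|^2$. Constants $C$ never depend on $a$, $M$ or $\Phi$.

For real Lipschitz functions of the positions with $\sum_k\chi_k^2=1$, the IMS localization formula \cite{cfks} reads
\begin{equation}\label{ims}
\sum_kQ(\chi_k\Phi)=Q(\Phi)+\sum_k\langle|\nabla\chi_k|^2\rangle_\Phi .
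\end{equation}
In particular,
\begin{equation}\label{cut}
Q(\Phi\cos\vartheta)\le Q(\Phi)+\langle|\nabla\vartheta|^2\rangle_\Phi .
\end{equation}
For a ground state, that is when $Q(\Phi)=0$, we also have $Q(F\Phi)=\langle|\nabla F|^2\rangle_\Phi$.

Let $A$ be a Lipschitz function, real or defined modulo one, and let $\epsilon\le1/4$. Apply Eq.~(\ref{ims}) to the family $\epsilon^{-1/2}\cos[\pi(A-\alpha)/2\epsilon]$, supported on $|A-\alpha|\le\epsilon$, and select the best $\alpha$. From a normalized $\Phi\ge0$ we obtain a normalized $\Phi'\ge0$, supported within the support of $\Phi$, on which $|A-\alpha|\le\epsilon$. Its excess obeys
\begin{equation}\label{meas}
Q(\Phi')\le Q(\Phi)+(\pi/2\epsilon)^2\langle|\nabla A|^2\rangle_\Phi .
\end{equation}
We call this \emph{measuring $A$ with precision $\epsilon$ and result $\alpha$}.

\begin{lem}\label{local}
Let $a$ be small and $M\ge13$. The number $N_I$ of particles in an axial interval of length $|I|\ge1$ satisfies
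\begin{equation}
\langle N_I\rangle_\Phi\le C|I|\,[\|\Phi\|^2+Q(\Phi)] .
\end{equation}
Moreover $|G_M/M+p|\le C/M$. Both bounds also hold in 1D, and $p\to p^\oneD$ as $a\to0$.
\end{lem}

\begin{proof}
In 1D, $E_M(N)/N\to\infty$ with $N$, by Neumann bracketing in short cells. Hard spheres have the same property because of the transverse confinement, so $G_M$ is finite. Choose $k$ with $E^\oneD_{13}(k)>(|\mu|+2)k$. The energy is superadditive in $N$, so Ref.~\cite{sy} gives $E_{13}(N)-\mu N\ge N-C$ for all $N$ and all small $a$.

Let $\sum_k\chi_k(z)^2=1$. Apply the IMS formula to each particle, and drop the repulsion between particles assigned to different $k$. For normalized $\Phi$ this gives the Fock-space localization inequality \cite{lewin}
\begin{equation}\label{fock}
\langle\Phi,K\Phi\rangle\ge\sum_k{\rm Tr}\,K\Gamma_k-\Big\langle\sum_{i,k}\chi_k'(z_i)^2\Big\rangle_\Phi ,
\end{equation}
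where the mixed state $\Gamma_k$ has $\chi_k^2$ times the density of $\Phi$.

Let $I$ maximize $n_*=\langle N_I\rangle_\Phi$ among intervals of length 4. Take $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$, where $\vartheta=\pi/2$ on $I$ and falls linearly to zero over a length 4 on each side. Then $\Gamma_1$ fits on a ring of 13 wells, so ${\rm Tr}\,K\Gamma_1\ge n_*-C$. Also ${\rm Tr}\,K\Gamma_2\ge G_M$. Hence $n_*\le C+Q(\Phi)+2(\pi/8)^2n_*$, which proves the first bound.

Next apply Eq.~(\ref{fock}) to a ground state on $M+M'$ wells. Use two arcs of lengths $M-1$ and $M'-1$, and a third piece of bounded length covering the junctions. The third piece and the gradient term contribute at least $-C$, so $G_{M+M'}\ge G_M+G_{M'}-C$. Conversely, localize ground states on $M$ and $M'$ wells to such arcs and place them side by side. This gives $G_{M+M'}\le G_M+G_{M'}+C$. Thus $p$ exists and $|G_M/M+p|\le C/M$. Finally, minimizers have $N\le CM$, so $G_M\to G_M^\oneD$ for each $M$, and $p\to p^\oneD$.
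\end{proof}

\subsection{Two replicas and their loops}

Take a red gas and a blue gas on two rings, and identify the two tubes along a zone $Z$. For now, let both gases have a bounded pair potential $v\ge0$ of range $a$. We couple them through
\begin{equation}\label{tilde}
\tilde K=K_r+K_b+{\rm const}+\sum_{\substack{i\ {\rm red},\ j\ {\rm blue}\\ \text{both in }Z}}v(\br_i-\br'_j)\,\frac{1-X_{ij}}2 ,
\end{equation}
where $X_{ij}$ exchanges the colors, or equivalently the positions, of the pair. The added term is nonnegative and acts only on odd partial waves. It allows a loop representation of the type introduced for spin systems in Refs.~\cite{toth,an,ueltschi}.

Write $v(1-X)/2=v-v(1+X)/2$. Every pair in $Z$ then has the potential $v$, whatever its colors. Let $\Psi\ge0$ and $\Psi_s=e^{-s\tilde K}\Psi$. We apply the Feynman-Kac formula and expand in the terms $v(1+X)/2$. This writes $\|\Psi_t\|^2$ as the total mass of a positive measure $w$ on colored Brownian paths over the times $[-t,t]$. The paths carry the weight $\Psi$ at both ends, and are joined by \emph{bars} of weight $(v/2)\,d\tau$. A bar joins two paths at one instant. Their colors must be opposite just before it and opposite just after it.

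A \emph{loop} is traced by following a path in time and, at each bar, crossing to the other path and reversing the direction of time. The product of color and direction is constant along a loop. Call a point \emph{interior} if it is farther than $a$ from the complement of $Z$. Reversing the color of an interior piece of a loop changes neither the potentials nor the weights of the bars. This has two consequences.

First, call a loop \emph{confined} if it is closed, interior, and does not reach the times $\pm t$. Let $O$ be the indicator function of an event concerning one gas in a window $W\subset Z$. Suppose that all loops passing through $W$ at time 0 are confined. Reversing their colors is a weight-preserving involution, and it exchanges the two gases in $W$. As in disagreement percolation \cite{vdb}, it follows that
\begin{equation}\label{L1}
|\langle\Psi_t,(O_r-O_b)\Psi_t\rangle|\le w(\text{some loop through $W$ at time 0 is not confined}).
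\end{equation}

Second, for $J\subset Z$ let $S_J^+$ and $S_J^-$ be the one-body operators that turn a particle in $J$ from blue to red and from red to blue. Let $P$ project onto configurations with at most $n_0$ particles in $Z$. Consider pairs of particles, $x\in W$ at time 0 and $y\in J$ at time $\tau$, such that $y$ is reached from $x$ along an interior piece of loop that starts forward in time. Let $\mathcal C(J,\tau)$ be the $w$-integral of the number of such pairs, restricted to $P=1$ at both times.

Reverse the color of that piece. The result has the same weight, with one color change at $x$ and the opposite change at $y$. The map is injective, since the piece can be retraced from $x$. For $y$ at time $\pm t$, the change is placed next to $\Psi$, whose argument is then unaltered. Therefore
\begin{equation}\label{L2}
\mathcal C(J,\tau)\le\sum_\pm\big\langle S_J^\pm P\Psi_{t-|\tau|},\;e^{-|\tau|\tilde K}S_W^\pm P\Psi_t\big\rangle .
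\end{equation}
We use this at $\tau=0$ only when $J$ and $W$ are disjoint. The middle exponential acts in a sector where one particle has been transferred between the gases.

\subsection{Removing the coupling between the replicas}

For hard spheres, the last term of Eq.~(\ref{tilde}) is infinite. We now show that its effect on a bounded zone disappears as $a\to0$.

Fix a large integer $L$, put $M_0=8L$ and $Z_k=\{|z|<3L+k\}$, and take $Z=Z_0$. The red ring has $M\ge M_0$ wells and the blue ring has $M_0$. Suppose that, for small $a$, $G_{M_0}$ is attained by a normalized $\Omega\ge0$ with $N_b=\nu M_0$ particles. Suppose also that the sectors $N_b\pm1$ have excess at least $3\Delta/2>0$. Let $K_2=(K_r-G_M)+(K_b-G_{M_0})$ describe the two uncoupled hard-sphere gases, with form $Q_2$. Below, $o(1)$ refers to $a\to0$ at fixed $L$. It is uniform in $M$, in the red particle number $N$, and in $\Phi$.

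\begin{lem}\label{dress}
The constant in Eq.~(\ref{tilde}) and a bounded $v$ can be chosen, depending on $a$, $M$ and $N$, so that the following statements hold for $\Psi=\Phi\otimes\Omega$ with $\|\Phi\|\le1$.

(a) $\tilde K\ge0$ in the sector $(N,N_b)$, and $\tilde K\ge\Delta$ in the sectors $(N\pm1,N_b\mp1)$.

(b) $\|e^{-s\tilde K}\Psi-e^{-sK_2}\Psi\|=o(1)$ for each fixed $s\ge0$.

(c) If $Q(\Phi)\le1$, there is a $\tilde\Psi$ with $\|\tilde\Psi-\Psi\|=o(1)$ and $\langle\tilde\Psi,\tilde K\tilde\Psi\rangle\le Q(\Phi)+o(1)$.
\end{lem}

\begin{proof}
We first treat an infinite core. Then $\tilde K$ is defined by restricting $Q_2$ to functions that are invariant under $X_{ij}$ wherever a red-blue pair in $Z$ is closer than $a$. Property (a) is immediate, with $3\Delta/2$ in place of $\Delta$. We prove (c) in three steps and then deduce (b).

\emph{Step 1: local bounds.} Apply Eq.~(\ref{cut}) with $\vartheta$ a function of a smoothed red particle number divided by $n_1$. By Lemma~\ref{local}, we may assume that $Z_4$ contains at most $n_1$ red particles. The errors in the excess and in the squared norm are at most $CL/n_1$, and we let $n_1\to\infty$ after $a\to0$. In the rest of this proof, $C$ may depend on $L$ and $n_1$.

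Let $\Phi_\br$ be the state obtained by annihilating a particle at $\br$, so that the density is $\rho_\Phi(\br)=\|\Phi_\br\|^2$. Let $\zeta(z)$ be a cutoff equal to one on $Z_3$ and supported in $Z_4$. Use Eq.~(\ref{ims}) with the functions $\zeta(z_i)/\sqrt{2n_1}$, completed by one more function to a partition of unity on the support of $\Phi$. This gives
\begin{equation}\label{one}
\int\left[\langle\zeta\Phi_\br,h\,\zeta\Phi_\br\rangle+\zeta^2Q(\Phi_\br)\right]d\br\le C .
\end{equation}
So the local axial kinetic energy is at most $C$. Since $\sigma^2=2a/\gamma$, we also get
\begin{equation}\label{edens}
\int_{Z_3}e_\Phi\le \frac Ca,\qquad e_\Phi(\br)=\|\nabla\Phi_\br\|^2+\Big(1+\frac{r_\perp^2}{\sigma^4}\Big)\rho_\Phi(\br)+Q(\Phi_\br).
\end{equation}
The same bounds hold for $\Omega$.

Apply the Sobolev inequality $\|f\|_6^3\le C\|\partial_xf\|_2\|\partial_yf\|_2\|\partial_zf\|_2$ to $f=\zeta\sqrt{\rho_\Phi}$. It yields $\|\zeta^2\rho_\Phi\|_3\le Ca^{-2/3}$. For every ball $B\subset Z_3$ of radius $2a$, therefore,
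\begin{equation}\label{ball}
\int_B\rho_\Phi\le Ca^{4/3}.
\end{equation}
For $\Omega$ there is a pointwise bound. Dropping the hard cores in the Feynman-Kac formula gives $\Omega\le Ce^{-\sum_ih_i}\Omega$. Mehler's formula gives $e^{-2h}(\br,\br)\le C/\sigma^2$. By the Cauchy-Schwarz inequality, the one- and two-body densities of $\Omega$ obey
\begin{equation}\label{sup}
\rho_\Omega\le C/a,\qquad\rho^{(2)}_\Omega\le C/a^2 .
\end{equation}

\emph{Step 2: isolating close pairs.} Let $q=\sum_{ij}f(|\br_i-\br'_j|/a)\,\zeta_1(z'_j)$, summed over red-blue pairs. Here $f$ and $\zeta_1$ are smooth cutoffs with values in $[0,1]$. The first is one on $[0,10]$ and zero beyond 11; the second is one on $Z_1$ and zero outside $Z_2$. Put $\Psi'=\Psi\cos\vartheta(q)$, with $\vartheta=0$ for $q\le1$ and $\vartheta=\pi/2$ for $q\ge2$. Then $|\nabla\vartheta|\le C/a$.

For $q>1$, at least two red-blue pairs must be closer than $11a$. If they involve two blue particles, Eq.~(\ref{sup}) bounds the probability by $Ca^{-2}a^6=Ca^4$. Otherwise, two red particles lie within $22a$ of each other. Since $\Phi$ vanishes on their core, Poincar\'e's inequality and Eq.~(\ref{edens}) bound the probability of this by $Ca^2/a$. A nearby blue particle supplies a further factor $Ca^2$. Hence
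\begin{equation}\label{step2}
\|\Psi'-\Psi\|^2\le Ca^3,\qquad\langle|\nabla\vartheta|^2\rangle_\Psi\le Ca,\qquad Q_2(\Psi')\le Q(\Phi)+Ca .
\end{equation}

\emph{Step 3: removing the odd part.} Choose a symmetric cutoff $g(\br,\br')$ with $|\nabla g|\le C/a$. It equals one for pairs in $Z$ closer than $a$, and vanishes unless the pair lies in $Z_{1/2}$ and is closer than $2a$. Define
\begin{equation}
\tilde\Psi=\Psi'-\Xi,\qquad\Xi=\sum_{ij}\Xi_{ij},\qquad\Xi_{ij}=g(\br_i,\br'_j)\,\frac{1-X_{ij}}2\,\Psi' .
\end{equation}
Where $\Xi_{ij}\ne0$, we have $q<2$ either for the configuration or for its image under $X_{ij}$. So no third particle is within $8a$ of the pair, and $g$ vanishes for all other red-blue pairs. The $\Xi_{ij}$ thus have disjoint supports and respect the hard cores, and $\tilde\Psi$ has the required exchange symmetry.

Let $U(\br,\br')$ be $\Psi'$ with a red particle annihilated at $\br$ and a blue one at $\br'$. Let $\mathcal D$ be the set of pairs closer than $2a$ with midpoint in $Z_1$. The difference $U(\br,\br')-U(\br',\br)$ is odd in the relative coordinate. Poincar\'e's inequality on a ball of radius $2a$ therefore absorbs the term containing $\nabla g$ into the kinetic energy, and
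\begin{equation}
Q_2(\Xi)+\|\Xi\|^2\le C\int_{\mathcal D}\Big[\|\nabla U\|^2+\Big(1+\frac{r_\perp^2+r_\perp'^2}{\sigma^4}\Big)\|U\|^2+Q_2(U)\Big].
\end{equation}
Here $Q_2(U)\ge0$ refers to the remaining particles. We remove the factor $\cos\vartheta$ with Eqs.~(\ref{cut}) and (\ref{step2}), and then use Eqs.~(\ref{edens})--(\ref{sup}). The right side is at most
\begin{equation}
Ca+C\int_{\mathcal D}\left[e_\Phi(\br)\rho_\Omega(\br')+\rho_\Phi(\br)e_\Omega(\br')\right]\le Ca+Ca^{-1}a^{2}+Ca^{4/3}a^{-1}\to0 .
\end{equation}
The triangle inequality for $Q_2^{1/2}$ proves (c).

To prove (b), put $Y=(1+K_2)^{-1}\Psi$. This is again a product with $\Omega$, and $\|Y\|^2+Q_2(Y)\le1$. The vector $(1+\tilde K)^{-1}\Psi$ is the point of the restricted domain closest to $Y$ in the form norm. For the vector $\tilde Y$ supplied by (c), the squared distance to $Y$ in that norm is
\begin{equation}
\|\tilde Y\|^2+Q_2(\tilde Y)-2\,{\rm Re}\langle\tilde Y,\Psi\rangle+\langle Y,\Psi\rangle\le o(1).
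\end{equation}
So the two resolvents agree up to $o(1)$ on products with $\Omega$. These products form an invariant subspace of $K_2$, so the agreement extends to powers of the resolvents. Polynomial approximation gives (b).

Finally, take $v$ equal to a constant $\kappa$ on $|\br|<a$. As $\kappa\to\infty$, the forms increase to the one just considered \cite{simon}. In each sector the resolvents are compact, so they converge in norm. A sufficiently large $\kappa$, with an $o(1)$ adjustment of the constant, retains (a)--(c).
\end{proof}

\section{RESULTS}

In Secs.~III\,A--C we fix $\mu$ and $\Delta>0$ with $[\mu-2\Delta,\mu+2\Delta]\subset(\mu_-^\oneD,\mu_+^\oneD)$.

\subsection{A finite reference ring}

We first pass from the cusp of the infinite 1D system to a gap on finite rings.

\begin{lem}\label{ring}
For all large $M$ and all $N$,
\begin{equation}\label{ringgap}
E^\oneD_M(N)-E^\oneD_M(\nu M)\ge\mu(N-\nu M)+2\Delta|N-\nu M| .
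\end{equation}
The one-body density matrix of the ground state with $N=\nu M$ has norm at most $C\sqrt M$.
\end{lem}

\begin{proof}
We omit the label 1D. Put $d_N=E_M(N+1)+E_M(N-1)-2E_M(N)$. Let $\Omega_N$ be the ground state, and let $\psi$ be a real first excited state with the same $N$, lying at an energy $\omega_N$ above it. We claim that $d_N\le\omega_N$.

Use two identical rings, with $Z=W$ the whole ring and $P=1$. Take $\Psi=\Phi\otimes\Omega_N$ with $\Phi=\Omega_N+\epsilon\psi$, which is positive for small $\epsilon$. Let $v$ approach $2\gamma\delta(z)$. The coupling in Eq.~(\ref{tilde}) then disappears in the norm-resolvent sense, because odd functions vanish at contact. A loop that is not confined reaches one of the times $\pm t$. With $\Phi_t=e^{-t[H-E_M(N)]}\Phi$, Eqs.~(\ref{L1}) and (\ref{L2}) give
\begin{equation}
\left|\langle O\rangle_{\Phi_t}-\|\Phi_t\|^2\langle O\rangle_{\Omega_N}\right|\le16N^2\|\Phi\|^2e^{-td_N}.
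\end{equation}
If $O$ indicates the set $\psi>0$, the left side is asymptotic to a positive multiple of $e^{-t\omega_N}$. This proves the claim.

Now use the twist of Lieb, Schultz and Mattis \cite{lsm}. The state $e^{2\pi i\sum_jz_j/M}\Omega_N$ has energy $E_M(N)+4\pi^2N/M^2$. If $N/M$ is not an integer, its crystal momentum makes it orthogonal to $\Omega_N$. For such $N$, therefore, $d_N\le4\pi^2N/M^2$.

Let $\mu'<\mu''$ lie inside the lobe, with minimizers $N'\le N''$. Since $G_M/M\to-p$ and $p$ has slope $\nu$ there, both minimizers equal $\nu M+o(M)$. If $N'>\nu M$, then
\begin{equation}
\mu''-\mu'\le\sum_{N=N'}^{N''}d_N\le(N''-N'+1)\frac CM\to0,
\end{equation}
which is impossible for large $M$. The case $N''<\nu M$ is excluded in the same way. So at each fixed chemical potential inside the lobe, the minimizer is $\nu M$ for all large $M$. Taking the values $\mu\pm2\Delta$ gives Eq.~(\ref{ringgap}).

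For the last assertion we use a double commutator, as in Ref.~\cite{tw}. Let $\phi$ be the natural orbital with the largest occupation $N_\phi$, and let $b$ annihilate it. By Eq.~(\ref{ringgap}),
\begin{equation}
4\Delta N_\phi\le Q(b^\dagger\Omega_{\nu M})+Q(b\,\Omega_{\nu M})=\langle\phi,(h-\mu)\phi\rangle+4\gamma\int\phi^2\rho .
\end{equation}
The total energy is at most $CM$, so $\langle\phi,h\phi\rangle\le CM/N_\phi$ and $\int|\partial_z\sqrt\rho|^2\le CM$. Since $\rho$ is periodic with mean $\nu$, it is bounded by $C$. Hence $N_\phi\le C\sqrt M$.
\end{proof}

Let $R$ be a large integer, and set
\begin{equation}
L=R^8,\qquad M_0=8L,\qquad\eta=R^{-1/3},\qquad W=\{|z|\le2R\}.
\end{equation}
By Lemmas~\ref{local} and \ref{ring} and Ref.~\cite{sy}, the 3D ring of $M_0$ wells satisfies the assumptions of Lemma~\ref{dress} when $a$ is small enough. Its ground state $\Omega$ is unique, and hence invariant under lattice translations. Its one-body density matrix obeys $\|\hat\rho_\Omega\|\le C\sqrt L$. From here on, $C$ does not depend on $R$ unless stated.

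\subsection{Low-energy states of a long tube}

\begin{lem}\label{unique}
Let $R$ be large enough, and then $a$ small enough. For every $M\ge M_0$, every normalized $\Phi\ge0$ with $Q(\Phi)\le\eta$, and every event $O$ in $W$,
\begin{equation}
|\langle O\rangle_\Phi-\langle O\rangle_\Omega|\le1/10 .
\end{equation}
\end{lem}

\begin{proof}
Put $t=\lceil\ln^2R\rceil$, $m=t^2$ and $\delta=m^{-3}$. The multiples of $\delta$ in $[-t,t]$ are called \emph{slices}. Take $\Psi=\Phi\otimes\Omega$. By Lemma~\ref{dress}(b), $\Psi_s=\Phi_s\otimes\Omega+o(1)$, where $\Phi_s=e^{-s(K-G_M)}\Phi$. Also $\|\Phi_t-\Phi\|^2\le t\eta$. In view of Eq.~(\ref{L1}), it suffices to show that nonconfined loops through $W$ have small weight. Such a loop, followed from $W$, either reaches a time $\pm t$ while still interior, or crosses one of the strips $\pm[L,2L]$.

\emph{Particle number.} By Lemma~\ref{local}, the weight of $P=0$ on a given slice is at most $(CL/n_0)^{1/2}+o(1)$. Choose $n_0$, depending on $R$, so that the sum over slices is at most $1/t+o(1)$. We discard these configurations.

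\emph{Connections to slices.} Normal ordering gives, for $J\subset Z$,
\begin{equation}
\|S_J^\pm(\Phi_s\otimes\Omega)\|^2\le\langle N_J\rangle_{\Phi_s}+\langle N_J\rangle_\Omega+{\rm Tr}(1_J\hat\rho_{\Phi_s}1_J\hat\rho_\Omega)\le CL^{3/2}.
\end{equation}
For $J=W$ we use instead the bound $\langle N_W+1\rangle_{\Phi_s}\langle N_W+1\rangle_\Omega\le CR^2$. The projection $P$ commutes with $S_J^\pm$, and $\|S_J^\pm P\|\le n_0$. Equation~(\ref{L2}) and Lemma~\ref{dress} thus give, on each slice,
\begin{equation}\label{conn}
\mathcal C(J,\tau)\le CRL^{3/4}e^{-\Delta|\tau|}+o(1).
\end{equation}
This bounds the loops that reach $\pm t$.

Divide each strip into $L$ unit intervals. Since $\mathcal C$ is additive in $J$, each strip contains a unit interval $I$ with
\begin{equation}\label{lateral}
\sum_{\text{slices }\tau}\mathcal C(I,\tau)\le C(t/\delta)RL^{-1/4}+o(1)=Ct^7/R+o(1).
\end{equation}
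It remains to exclude loops that cross $I$ between two consecutive slices.

\emph{Crowding of $I$.} Let $B$ be the set of configurations with at least $m$ particles, of either color, in $I$. Paths that avoid $B$ have weight $\|e^{-t\tilde K_B}\Psi\|^2$, where $\tilde K_B$ has Dirichlet conditions on $B$.

Let $n=\sum_i\zeta(z_i)^2$, summed over both colors, where now $\zeta$ is one on $I$ and vanishes beyond unit distance from it. Multiply the vector $\tilde\Psi$ of Lemma~\ref{dress}(c) by $\cos\vartheta(n/m)$, with $\vartheta$ rising from 0 to $\pi/2$ on $[1/4,1/2]$. Since $|\nabla n|^2\le Cn$, the result has energy at most $\eta+C/m+o(1)$. By Lemma~\ref{local}, it is within $Cm^{-1/2}+o(1)$ of $\Psi$. It lies in the Dirichlet form domain, and the total weight is at most one. Using $e^{-2tx}\ge1-2tx$, we obtain
\begin{equation}\label{crowd}
w(\text{hit }B)\le C(m^{-1/2}+t/m+t\eta)+o(1).
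\end{equation}

\emph{Fast crossings.} Divide $I$ into $m$ equal parts. If $B$ is avoided, then on each slice at least one part is empty. For a given part, let $A$ be the set where it is empty. Let $B'$ be the set where some particle is within $1/4m$ of its midplane. These sets are a distance at least $1/4m$ apart in configuration space, and they do not depend on the colors.

The wave equation for $\tilde K$ propagates with unit speed. Hence $\cos(s\tilde K^{1/2})1_A=\cos(s\tilde K_{B'}^{1/2})1_A$ for $|s|<1/4m$. Following Ref.~\cite{cgt}, write $e^{-\delta\tilde K}$ as the Gaussian average of these cosines. Then
\begin{equation}
\|(e^{-\delta\tilde K}-e^{-\delta\tilde K_{B'}})1_A\|\le2e^{-1/(64m^2\delta)}=2e^{-m/64}.
\end{equation}
This bounds the weight of being in $A$ on one slice and hitting $B'$ before the next. The sum over parts and slices is at most $4tm^4e^{-m/64}$.

Outside these exceptional events, between any two consecutive slices there is a plane in $I$ that no particle approaches within $1/4m$. For small $a$, no bar spans this plane. A loop that crosses $I$ must then meet a slice inside $I$, so it is counted in Eq.~(\ref{lateral}). Altogether,
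\begin{equation}
|\langle O\rangle_\Phi-\langle O\rangle_\Omega|\le C\left[\sqrt{t\eta}+\frac1t+R^7e^{-\Delta t}+\frac{t^7}R+t^9e^{-t^2/64}\right]+o(1).
\end{equation}
The bracket tends to zero as $R\to\infty$.
\end{proof}

\subsection{The Mott insulator}

Lemma~\ref{unique} does not by itself exclude an extra particle spread over a very long tube. We locate such a particle through the polarization, which is the phase of a local twist operator \cite{lsm,resta,tasaki}.

Repeat the configuration periodically along the real line. Let $u(z)$ jump by one at each particle and have slope $-\nu$ elsewhere, with $u(0)=0$. For integers $x$ and $\ell\le M/2$, define the block average
\begin{equation}
u_\ell(x)=\frac1\ell\int_x^{x+\ell}u(z)\,dz .
\end{equation}
Modulo one, this is a Lipschitz function of the particles in $[x,x+\ell]$ alone, and $|\nabla u_\ell(x)|^2=N_{[x,x+\ell]}/\ell^2$. Differences of block averages are real Lipschitz functions.

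Suppose that one block average is restricted, modulo one, to an arc of length at most $1/2$. We can then add an integer to $u$, depending on the configuration, so that all block averages become real Lipschitz functions on that set. We call this \emph{fixing a branch}. By Eq.~(\ref{meas}) and Lemma~\ref{local}, while the excess is at most one,
\begin{equation}\label{cost}
\text{measuring $u_\ell(x)$ with precision $\ell^{-1/4}$ costs at most }C\ell^{-1/2}.
\end{equation}

Choose $\theta\in\{0,1/2\}$ so that, in $\Omega$, $u_R(0)$ lies within $1/5$ of $\theta$ modulo one with probability at most $1/2$. This is possible because the two arcs are disjoint. For $M\ge M_0$, let $\ell_0=2^kR$ lie in $(M/4,M/2]$.

\begin{lem}\label{zoom}
Let $R$ be large enough, and then $a$ small enough. There is no normalized $\Phi\ge0$ with $Q(\Phi)\le\eta/2$ on whose support, with a fixed branch and fixed integers $x,y$,
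\begin{equation}\label{straddle}
u_\ell(x)\le\theta+\epsilon,\qquad u_\ell(y)\ge\theta-\epsilon,\qquad|x-y|\le\ell
\end{equation}
holds for $\ell=\ell_0$ and $\epsilon=1/10$.
\end{lem}

\begin{proof}
Suppose that Eq.~(\ref{straddle}) holds at a scale $\ell>R$. Measure the four half-block averages at $x$, $x+\ell/2$, $y$ and $y+\ell/2$, with precision $\epsilon'=(\ell/2)^{-1/4}$. Each block average is the mean of its two halves. So one result is at most $\theta+\epsilon+\epsilon'$, and one is at least $\theta-\epsilon-\epsilon'$.

In increasing order, the four positions are at most $\ell/2$ apart from one to the next. Walk from the low result toward the high one, and stop at the first result that is at least $\theta-\epsilon-\epsilon'$. Call its position $y'$. Call the preceding position $x'$, or put $x'=y'$ if no step was needed. Then Eq.~(\ref{straddle}) holds for $x',y'$ at scale $\ell/2$, with tolerance $\epsilon+2\epsilon'$.

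Iterate down to $\ell=R$. Both the costs (\ref{cost}) and the precisions form geometric series, whose sums are bounded independently of $M$. We obtain a state of excess at most $\eta/2+CR^{-1/2}\le\eta$. It satisfies Eq.~(\ref{straddle}) at scale $R$ with $\epsilon\le1/10+CR^{-1/4}$. Translate it so that $x=0$; both blocks then lie in $W$. On its support, $D=u_R(y)-u_R(0)$ is within $2R^{-1/4}$ of a constant $d$, the difference of the last two results.

We next show that $d$ is small. By Lemma~\ref{unique}, the event $|D-d|\le2R^{-1/4}$ has probability at least $9/10$ in $\Omega$. Put $F=(|D-d|-2R^{-1/4})_+$. That event has probability zero in $F\Omega$. Lemma~\ref{unique}, applied on the ring $M=M_0$, therefore forces
\begin{equation}
\eta\langle F^2\rangle_\Omega\le Q(F\Omega)\le\langle|\nabla D|^2\rangle_\Omega\le C/R .
\end{equation}
Also $\langle D\rangle_\Omega=0$, because $\Omega$ has a periodic density of mean $\nu$ and $y$ is an integer. Hence $|d|\le2R^{-1/4}+\langle F\rangle_\Omega\le CR^{-1/4}$.

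It follows that $|u_R(0)-\theta|\le1/10+CR^{-1/4}\le1/5$ throughout the support of our state. By Lemma~\ref{unique}, the same event, modulo one, has probability at least $9/10$ in $\Omega$. This contradicts the choice of $\theta$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Fix $R$ and $a$ as above, and let $M\ge M_0$. Let $\Phi_0\ge0$ be a normalized state with zero excess and $N$ particles. Suppose that $N\ne\nu M$. Then, for every configuration,
\begin{equation}
|u_{\ell_0}(2M)-u_{\ell_0}(0)|=2|N-\nu M|\ge2 .
\end{equation}
Measure $u_{\ell_0}(0)$ modulo one and fix a branch. Then measure $u_{\ell_0}$ at the points $\min(j\ell_0,2M)$, $j=1,\dots,8$, always with precision $\ell_0^{-1/4}$. The total cost is at most $C\ell_0^{-1/2}\le\eta/2$. The first and last results differ by more than one, so two consecutive results enclose a point of $\theta+\mathbb Z$. After an integer shift of the branch, this contradicts Lemma~\ref{zoom}. Thus $N=\nu M$. Applying this conclusion at $\mu=\mu_1$ and at $\mu=\mu_2$ proves Eq.~(\ref{main}).

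For the superfluid fraction, put $A=u_{\ell_0}(0)$ modulo one, so that $|\nabla A|^2\le16N/M^2$. Let $F=[1/10-{\rm dist}(A,\theta)]_+$. The state $F\Phi_0$ satisfies Eq.~(\ref{straddle}) with $x=y=0$. Lemma~\ref{zoom} then gives
\begin{equation}
\frac\eta2\langle F^2\rangle_{\Phi_0}\le Q(F\Phi_0)\le\frac{16\nu}M .
\end{equation}
The probability $P_*$ that ${\rm dist}(A,\theta)\le1/20$ is therefore at most $C/(\eta M)$.

Let $\xi$ be a function with slope 10 on those arcs and slope zero elsewhere, so that $\xi(A+1)=\xi(A)+1$. Taking one particle around the ring lowers $A$ by one. Hence $e^{-i\varphi\xi(A)}\Phi_0$ satisfies the twisted boundary condition. Its energy exceeds $E_M(N)$ by
\begin{equation}
\varphi^2\langle\xi'(A)^2|\nabla A|^2\rangle_{\Phi_0}\le1600\,P_*\,\frac{N\varphi^2}{M^2}.
\end{equation}
So $f_s\le C/M$, with $C$ now depending on $R$. This completes part (ii).

For part (i), let $\mu>\mu_+^\oneD$. Some chord of $p^\oneD$ to the left of $\mu$ has slope greater than $\nu$. By Lemma~\ref{local}, the same is true of $p$ for small $a$, so $\mu>\mu_+$. Hence $\limsup\mu_+\le\mu_+^\oneD$, and likewise $\liminf\mu_-\ge\mu_-^\oneD$. If the 1D lobe is a single point, this proves (i). Otherwise, part (ii) supplies the opposite inequalities.
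\end{proof}

\subsection{Comparison with Monte Carlo phase diagrams}

Take $V=V_0\sin^2\pi z$ and $\nu=1$, and let $V_C$ be the infimum of the depths with a positive Mott gap. The critical depths of Ref.~\cite{source} depend on two parameters, $\sigma/a$ and $\lambda/a$. The Theorem shows that, for large $\lambda/a$, the gap at each depth depends on them only through
\begin{equation}
\gamma=\frac{\lambda/a}{(\sigma/a)^2}.
\end{equation}
It also gives, at fixed $\gamma$,
\begin{equation}\label{vc}
\limsup_{\lambda/a\to\infty}V_C\le V_C^\oneD(\gamma).
\end{equation}

The right side of Eq.~(\ref{vc}) is known numerically; we do not derive it here. According to Refs.~\cite{boeris,astra}, it follows the Bose-Hubbard prediction above about three recoil energies. It vanishes for $\gamma\gtrsim3.5$, as predicted in Ref.~\cite{buchler}. Taking this 1D diagram as input, Eq.~(\ref{vc}) says that $V_C\to0$ along each curve
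\begin{equation}
\frac\sigma a=\sqrt{\frac{\lambda}{\gamma a}},\qquad\gamma\gtrsim3.5 ,
\end{equation}
although $\sigma/a\to\infty$ on it. The width up to which a given weak lattice pins the spheres therefore grows at least as $a\sqrt{\lambda/a}$. The threshold $\sigma\approx a$ reported in Ref.~\cite{source} does not describe this regime.

\section{CONCLUSIONS}

We have proved that the Mott lobes of hard spheres in an infinite tube converge to those of the Lieb-Liniger gas, at every finite coupling, lattice depth and integer filling. At every interior point of a 1D lobe, sufficiently small spheres show both signatures used in Ref.~\cite{source}: a jump of the chemical potential and a vanishing superfluid fraction. The proof needs no expansion in the hopping, the interaction or the depth. It therefore covers the intermediate region between the Bose-Hubbard and sine-Gordon descriptions, as well as points arbitrarily close to the transition.

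Two questions remain open. We have not estimated $a_0$, so the Theorem does not certify a particular finite value such as $\lambda/a=50$. Also, where the 1D gas has no gap, we have shown that the gap of the spheres tends to zero, but not that it is exactly zero for $a>0$. Such a result would give the lower bound that complements Eq.~(\ref{vc}).

\begin{thebibliography}{99}
\bibitem{buchler} H. P. B\"uchler, G. Blatter, and W. Zwerger, Phys. Rev. Lett. \textbf{90}, 130401 (2003).
\bibitem{haller} E. Haller \emph{et al.}, Nature \textbf{466}, 597 (2010).
\bibitem{source} C. Carbonell-Coronado, F. De Soto, and M. C. Gordillo, arXiv:1402.6925.
\bibitem{boeris} G. Bo\'eris \emph{et al.}, Phys. Rev. A \textbf{93}, 011601(R) (2016).
\bibitem{astra} G. E. Astrakharchik, K. V. Krutitsky, M. Lewenstein, and F. Mazzanti, Phys. Rev. A \textbf{93}, 021605(R) (2016).
\bibitem{ll} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
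\bibitem{olshanii} M. Olshanii, Phys. Rev. Lett. \textbf{81}, 938 (1998).
\bibitem{lsy} E. H. Lieb, R. Seiringer, and J. Yngvason, Commun. Math. Phys. \textbf{244}, 347 (2004).
\bibitem{sy} R. Seiringer and J. Yin, Commun. Math. Phys. \textbf{284}, 459 (2008); arXiv:0709.4022.
\bibitem{alssy} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A \textbf{70}, 023612 (2004).
\bibitem{ffu} R. Fern\'andez, J. Fr\"ohlich, and D. Ueltschi, Commun. Math. Phys. \textbf{266}, 777 (2006).
\bibitem{grover} \emph{Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs}, arXiv:2612.19847.
\bibitem{dfp} S. Del Vecchio, J. Fr\"ohlich, and A. Pizzo, arXiv:2612.39955.
\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987), Chap.~3.
\bibitem{lewin} M. Lewin, J. Funct. Anal. \textbf{260}, 3535 (2011).
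\bibitem{toth} B. T\'oth, Lett. Math. Phys. \textbf{28}, 75 (1993).
\bibitem{an} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. \textbf{164}, 17 (1994).
\bibitem{ueltschi} D. Ueltschi, J. Math. Phys. \textbf{54}, 083301 (2013).
\bibitem{vdb} J. van den Berg, Commun. Math. Phys. \textbf{152}, 161 (1993).
\bibitem{simon} B. Simon, J. Funct. Anal. \textbf{28}, 377 (1978).
\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961).
\bibitem{tw} H. Tasaki and H. Watanabe, arXiv:2105.10692.
\bibitem{cgt} J. Cheeger, M. Gromov, and M. Taylor, J. Differential Geom. \textbf{17}, 15 (1982).
\bibitem{resta} R. Resta, Phys. Rev. Lett. \textbf{80}, 1800 (1998).
\bibitem{tasaki} H. Tasaki, arXiv:1708.05186.
\end{thebibliography}

\end{document}
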